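\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof that empty tuples do not persist under NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malliaris proved that if $\vp(x;y)$ is NIP, then for each $n$ every positive base set lies in a localization on which the $n$th hypergraph of the characteristic sequence of $\vp$ is complete. We derive this theorem from the definition of NIP, by a short induction on $n$ followed by compactness. We also bound the arity of the predicates needed to localize, and examine the possible converses.
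\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the main theorem of Malliaris \cite{M}. The theorem concerns the hypergraphs
\[ P_n(y_1,\dots,y_n) := \exists x \bigwedge_{i\leq n}\vp(x;y_i), \]
which record the consistent $n$-tuples of instances of a formula $\vp$, and which were introduced for the study of Keisler's order. A localization cuts down the set of parameters by finitely many conditions of the form ``$y$ is consistent with $b_1,\dots,b_k$.'' The theorem \cite[Theorem 6.17, Corollary 6.18]{M} says that \emph{if $\vp$ is NIP, then for each $n$, every consistent set $A$ of parameters lies in a localization in which any $n$ parameters are consistent.} Its content lies in the special form of a localization. If arbitrary definable sets were allowed, we could realize $A$ by an element $e$ and take $\vp(e;y)$.

The proof in \cite{M}, the only earlier one we know, has several stages. If inconsistent $n$-tuples survive every localization, they can be assembled into an infinite array. The array is made indiscernible, and is then made ``sharp'' by a descent on column counts which adds parameters to the formula. A sharp array gives the independence property for a conjunction of instances of the new formula, and this is transferred back to $\vp$. The argument also calls on the lowness of NIP formulas, through a springboard lemma.

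We replace all of these stages by one induction, Lemma \ref{main-lemma}. Two choices make it work. First, we ask that the $n$ parameters be consistent \emph{together with $A$}, and we prove this for all $A$ at once. Second, we take a largest set all of whose patterns are forced by consistent extensions of $A$, and apply the inductive hypothesis to each of these extensions. A failure at $n+1$ then enlarges the set. The proof needs no arrays, no indiscernibles, no counting of types and no closure properties of NIP. The compactness theorem is its only outside ingredient.

Choosing a configuration that is as large as NIP allows is a familiar device. The closest uses we know are Guingona's proof of the isolated extension theorem \cite{G}, which builds on work of Shelah, and the argument of Chen, Cheng and Tang \cite{CCT}, extended to infinite set systems by Bays, Kaplan and Simon \cite[\S 3.1]{BKS}. The latter argument uses the fact that, given an independent set of maximal size, any further instance is decided by one of its patterns. This fact is essentially our case $n=2$. Those papers look for instances that \emph{imply} others, whereas a localization can only ask for consistency. The idea of witnessing independence by the consistency and inconsistency of positive instances is already in \cite{M}; see also \cite[Fact 2.10]{K}. Our contribution is the induction on $n$ that combines these ideas.

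One point about the statement needs care. In \cite[Theorem 6.19]{M} the theorem is repackaged as an equivalence of three conditions, the other two being that some localized formula is NIP and that some localized formula is stable. Each of these implies the conclusion above, and we prove this. The equivalence as written is false, and we give counterexamples to all the remaining implications. Malliaris's own later formulation \cite[Theorem 2.8]{M2} does not include the equivalence, and we prove both parts of that formulation. All numbering and comments refer to the 2009 arXiv text of \cite{M}.

Section 2 fixes the definitions. Section 3 works out two examples. Section 4 contains the whole proof of the theorem and depends only on Section 2. Section 5 adds the bound on arity and discusses converses.

\section{Base sets and localization}

The terminology comes from \cite[\S\S 2, 5]{M}.

\begin{defn}[Notation and conventions]
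Fix a complete theory $T$ and a formula $\vp(x;y)$, where $x$ and $y$ may be tuples. We work in a monster model, and \emph{small} means smaller than its degree of saturation.
\begin{enumerate}
\item A \emph{parameter} is a value of $y$. We write $Ab$ for $A\cup\{b\}$.
\item The \emph{characteristic sequence} of $\vp$ consists of the formulas $P_n$, $n\geq 1$, displayed above. We identify formulas with the sets they define. We assume $P_1\neq\emptyset$, as otherwise there is nothing to localize.
\item A set of parameters is \emph{$P_n$-complete} if all its $n$-tuples, repetitions allowed, satisfy $P_n$. A \emph{$P_n$-empty tuple} is an $n$-tuple from $P_1$ that does not satisfy $P_n$.
\item A \emph{positive base set}, or just \emph{base set}, is a small, possibly empty, set $A$ of parameters such that $\{\vp(x;a):a\in A\}$ is consistent. A realization of this partial type is said to \emph{realize $A$}. Subsets of base sets are base sets.
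\item A set $S$ of parameters is \emph{independent} if for every $\sigma\subseteq S$ the pattern
\[ \{\vp(x;s):s\in\sigma\}\cup\{\neg\vp(x;s):s\in S\setminus\sigma\} \]
is consistent. The formula $\vp$ is \emph{NIP} if there is a finite bound on the size of independent sets. The least bound is its \emph{independence dimension}.
\end{enumerate}
\end{defn}

\begin{defn}[Localization and persistence]
A \emph{localization} is a nonempty set of the form
\begin{equation}\label{loc}
P_1^f(y)=\bigwedge_{i\leq r}P_{1+|\beta_i|}(y,\beta_i),
\end{equation}
where $\beta_0,\dots,\beta_r$ are finite, possibly empty, tuples of parameters from the monster model. It is a localization \emph{around $A$} if it contains $A$. The corresponding \emph{localized formula} is $\vp^f(x;y):=\vp(x;y)\wedge P_1^f(y)$. We say that $P_n$-empty tuples are \emph{persistent} around $A$ if every localization around $A$ contains one.
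\end{defn}

\begin{rmk}
(1) In \cite{M} the instances of $\vp$ are assumed to be closed under negation. We assume this only where we say so.

(2) In \cite{M} a localization is required to contain a $P_\ell$-complete graph for each $\ell$. Any of its elements forms such a graph. If infinite graphs are wanted, apply Theorem \ref{main} to an infinite base set containing $A$. This loses nothing: if $A$ lies in an infinite $P_n$-complete set for every $n$, then by compactness it lies in an infinite base set.
\end{rmk}

\section{Two examples}

These examples show how a localization can be complete while the localized formula stays complicated. In both, the instances of $\vp$ are closed under negation. Both use the following observation. Given a localization \eqref{loc}, each $\beta_i$ is a base set, so we may choose a realization $e_i$ of it. Then $P_1^f$ contains the parameter of any instance satisfied by all of $e_0,\dots,e_r$.

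\begin{expl}[Intervals]\label{intervals}
Let $T=\operatorname{Th}(\mathbb{Q},<)$ and
\[ \vp(x;u,v,z,w):=(u\leq x<v)\leftrightarrow(z=w). \]
The instances are the half-open intervals and their complements. Any $k$ instances have at most $2k+1$ consistent patterns, so $\vp$ is NIP.

Fix $2n+1$ disjoint nonempty half-open intervals, and localize to the instances that meet each of them. An instance has at most two endpoints, so any instance in this localization contains all but at most two of the fixed intervals. Any $n$ such instances therefore contain a common interval, and the localization is $P_n$-complete. Thus meeting enough sets forces an instance to contain some of them. This is the mechanism of the general proof.

However, \emph{no localized formula $\vp^f$ is stable}. Take $e_0,\dots,e_r$ as above, with $u$ below all of them and $v_0<v_1<\cdots$ above all of them. The parameters of the intervals $[u,v_j)$ lie in $P_1^f$, and $v_i\in[u,v_j)$ iff $i<j$. So $\vp^f$ has the order property.
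\end{expl}

\begin{expl}[The random graph with equality]\label{random}
Let $T$ be the theory of the random graph. Using the coding of \cite[Example 3.4]{M}, put
\[ \vp(x;c,s,t,z,w):=\big((s=t\wedge x=c)\vee(s\neq t\wedge xRc)\big)\leftrightarrow(z=w). \]
The instances are $x=c$, $xRc$ and their negations.

Let $A$ be a base set, let $e$ realize it, and let $b$ be a parameter for $x=e$. The localization $P_2(y,b)$ is equivalent to $\vp(e;y)$. So it contains $A$ and is $P_n$-complete for every $n$.

However, \emph{no localized formula $\vp^f$ is NIP}. The vertices $e_0,\dots,e_r$ have infinitely many common neighbors $c$. Choosing a parameter for $xRc$ for each such $c$ gives an infinite independent subset of $P_1^f$.
\end{expl}

\section{NIP and persistence}

\subsection{The case of $P_2$}
We begin with the idea in its simplest form; this paragraph is not used later. Suppose that $\vp$ is NIP and its instances are closed under negation. Let $S$ be a largest set all of whose patterns are consistent with the base set $A$, and let $A_\sigma$ be $A$ together with parameters for the pattern $\sigma\subseteq S$. Suppose $\vp(x;b)$ and $\vp(x;c)$ are each consistent with every $A_\sigma$. By the maximality of $S$, some $A_\sigma$ implies $\vp(x;b)$. Since $\vp(x;c)$ is consistent with this $A_\sigma$, the set $Abc$ is a base set.

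\subsection{The case of $P_n$}
In general, $c$ is replaced by a tuple whose consistency with each $A_\sigma$ comes from the inductive hypothesis. The next definition removes the need for negations.

\begin{defn}
Let $A$ be a base set. A finite set $S$ of parameters is \emph{shattered over $A$} if for each $\sigma\subseteq S$ there is a base set $A_\sigma\supseteq A\cup\sigma$ such that $A_\sigma s$ is not a base set for any $s\in S\setminus\sigma$. We call $A_\sigma$ a \emph{witness} for $\sigma$.

For a family $\F$ of base sets, let
\[ E(\F):=\{b: Bb \text{ is a base set for every } B\in\F\}. \]
\end{defn}

The empty set is shattered over $A$, with witness $A$. Any shattered set is independent, because a realization of $A_\sigma$ satisfies the pattern $\sigma$.

\begin{lemma}\label{main-lemma}
Let $\vp$ be NIP. For every $n\geq1$ and every base set $A$ there is a nonempty finite family $\F$ of base sets containing $A$ such that
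\[ b_1,\dots,b_n\in E(\F)\quad\Longrightarrow\quad Ab_1\dots b_n\text{ is a base set}. \]
\end{lemma}

\begin{proof}
We use induction on $n$, for all $A$ simultaneously. For $n=1$ take $\F=\{A\}$.

Assume the lemma for $n$, and let $A$ be given. By NIP there is a set $S$ of maximal size shattered over $A$. Fix witnesses $A_\sigma$ for $\sigma\subseteq S$. Let $\F_\sigma$ be the family given by the inductive hypothesis for $A_\sigma$, and put $\F=\bigcup_{\sigma\subseteq S}\F_\sigma$.

Let $b,c_1,\dots,c_n\in E(\F)$. For each $\sigma$, apply the property of $\F_\sigma$ to the $n$-tuples $(b,\dots,b)$ and $(c_1,\dots,c_n)$. It shows that
\[ A_\sigma b\qquad\text{and}\qquad A_\sigma c_1\dots c_n \]
are base sets. Taking $\sigma=\emptyset$, we see that $b\notin S$.

Suppose $Ac_1\dots c_nb$ is not a base set. The first displayed set contains $b$, and the second is now inconsistent with $b$. Both contain $A\cup\sigma$ and are inconsistent with each element of $S\setminus\sigma$, since they extend $A_\sigma$. So they are witnesses for the subsets $\sigma b$ and $\sigma$ of $Sb$, respectively. Hence $Sb$ is shattered over $A$, contrary to the choice of $S$.
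\end{proof}

\begin{theorem}[Malliaris]\label{main}
Let $\vp$ be NIP, let $A$ be a base set, and let $n\geq1$. Then some localization around $A$ is $P_n$-complete. Equivalently, $P_n$-empty tuples are not persistent around $A$.
\end{theorem}

\begin{proof}
If $A$ is empty, replace it by a singleton from $P_1$. Take $\F$ from Lemma \ref{main-lemma}, and let $\pi(y)$ be the small set of formulas
\[ P_{1+|\beta|}(y,\beta),\qquad \beta\text{ a finite tuple from some }B\in\F. \]
By compactness, $\pi$ defines $E(\F)$. Each $a\in A$ satisfies $\pi$, since $Ba=B$ for every $B\in\F$. By the lemma, $\pi(y_1)\cup\dots\cup\pi(y_n)$ implies $P_n(y_1,\dots,y_n)$ in the monster model. By saturation, the same is true with $\pi$ replaced by a finite conjunction of its formulas. This conjunction is a $P_n$-complete localization around $A$.
\end{proof}

Since closure under negation was not used, the theorem applies directly to localized formulas.

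\begin{cor}\label{localized}
Let $P_1^f$ be a localization around a base set $A$, and suppose $\vp^f$ is NIP. Then for each $n\geq 1$ there is a $P_n$-complete localization $P_1^g$ with $A\subseteq P_1^g\subseteq P_1^f$.
\end{cor}

\begin{proof}
Name the parameters of $P_1^f$ by constants. The characteristic sequence of $\vp^f$ is
\[ Q_k(y_1,\dots,y_k)=P_k(y_1,\dots,y_k)\wedge\bigwedge_{j\leq k}P_1^f(y_j), \]
and $A$ is a base set for $\vp^f$. Theorem \ref{main} gives a nonempty $Q_n$-complete set $\bigwedge_iQ_{1+|\beta_i|}(y,\beta_i)$ containing $A$. As it is nonempty, all entries of the $\beta_i$ lie in $P_1^f$. So it equals $P_1^f(y)\wedge\bigwedge_iP_{1+|\beta_i|}(y,\beta_i)$, which is the required localization for $\vp$.
\end{proof}

\section{Arity and converses}

\subsection{Bounding the arity}
It is remarked in \cite[\S 6.2]{M} that for stable $T$ the arity of the predicates used to localize can be bounded in terms of $n$. We show that this holds for every NIP formula. The argument is independent of Section 4. It builds a finite version of the array in \cite[Lemma 6.16]{M}, and then counts.

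\begin{fact}[Sauer \cite{Sa}, Shelah \cite{Sh}]\label{ss}
Let $\mathcal{C}$ be a family of subsets of an $N$-element set. Suppose there is no $(d+1)$-element set $S$ with $\{C\cap S:C\in\mathcal{C}\}=\mathcal{P}(S)$. Then $|\mathcal{C}|\leq\sum_{j\leq d}\binom{N}{j}\leq(N+1)^d$.
\end{fact}

\begin{prop}
Let $\vp$ have independence dimension $d<\omega$, let $n\geq2$, and choose $m$ with $(n/(n-1))^m>(nm+1)^d$. Then every small $P_m$-complete set $A$, and in particular every base set, lies in a $P_n$-complete localization defined using $P_m$ alone.
\end{prop}

\begin{proof}
We may assume $A\neq\emptyset$. Suppose there is no such localization. We choose $P_n$-empty tuples $(c_i^1,\dots,c_i^n)$ for $1\leq i\leq m$ so that, for each $0\leq k\leq m$,
\begin{equation}\label{array}
P_m(c_1^{t_1},\dots,c_k^{t_k},a_{k+1},\dots,a_m)\quad\text{for all }t_i\in\{1,\dots,n\}\text{ and }a_j\in A.
\end{equation}
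For $k=0$ this is the hypothesis on $A$. Suppose it holds for some $k<m$. Then all the formulas $P_m(c_1^{t_1},\dots,c_k^{t_k},y,a_{k+2},\dots,a_m)$ hold on $A$. Each finite conjunction of them is a localization around $A$ using only $P_m$, so it contains a $P_n$-empty tuple. By saturation there is a $P_n$-empty tuple whose entries satisfy all these formulas. We take it as the next tuple, which gives \eqref{array} for $k+1$.

For each value $e$ of $x$, put $C_e=\{(i,t):\ \models\vp(e;c_i^t)\}$. By Fact \ref{ss} there are at most $(nm+1)^d$ such sets. By \eqref{array} for $k=m$, the graph of each function $\{1,\dots,m\}\to\{1,\dots,n\}$ lies in some $C_e$. But $C_e$ omits some pair $(i,t)$ for every $i$, so it contains at most $(n-1)^m$ of these graphs. Thus $n^m\leq(nm+1)^d(n-1)^m$, contrary to the choice of $m$.
\end{proof}

\subsection{Converses}
We first settle the relations among the conditions of \cite[Theorem 6.19]{M}.

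\begin{concl}
For a base set $A$, consider the following conditions.
\begin{enumerate}
\item $\vp^f$ is NIP for some localization $P_1^f$ around $A$.
\item $\vp^g$ is stable for some localization $P_1^g$ around $A$.
\item For each $n$, some localization around $A$ is $P_n$-complete.
\end{enumerate}
Then $(2)\Rightarrow(1)\Rightarrow(3)$. Neither implication can be reversed, even when the instances of $\vp$ are closed under negation.
\end{concl}

\begin{proof}
Stable formulas are NIP, and $(1)\Rightarrow(3)$ is Corollary \ref{localized}. For every $A$, Example \ref{intervals} satisfies (1) but not (2), and Example \ref{random} satisfies (3) but not (1).
\end{proof}

The argument for $(3)\Rightarrow(2)$ in \cite{M} obtains an empty pair from the order property for $\vp^g$, using Claim 4.4 of that paper. That claim produces a pair of parameters for $\vp^g(x;y)\wedge\neg\vp^g(x;z)$. It need not give an empty pair in $P_1^g$, because localizing can destroy closure under negation.

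Persistence does characterize NIP once we may restrict the parameters to an arbitrary set; compare the use of pairs of structures in \cite{G}. Part (1) below is the converse stated in \cite[Theorem 2.8]{M2}, where $n=1$ is to be excluded since there are no $P_1$-empty tuples.

\begin{prop}
Suppose the instances of $\vp$ are closed under negation.
\begin{enumerate}
\item If $\vp$ is not NIP, then $P_1$ contains a $P_n$-empty tuple for every $n\geq2$.
\item $\vp$ is NIP iff for every $M\models T$ and every nonempty $I\subseteq P_1(M)$, the formula $\vp(x;y)\wedge I(y)$ of $\operatorname{Th}(M,I)$ satisfies the conclusion of Theorem \ref{main} for all base sets and all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\vp$ is NIP, then so is $\vp(x;y)\wedge I(y)$, as its independent sets are independent for $\vp$. So Theorem \ref{main} applies to it.

Suppose $\vp$ is not NIP. By compactness, some $M\models T$ contains an infinite independent set $\{b_i:i<\omega\}$. Choose $b_i'$ in $M$ with $\vp(x;b_i')$ equivalent to $\neg\vp(x;b_i)$. The tuple $(b_0,b_0',\dots,b_0')$ proves (1).

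Now let $I=\{b_i,b_i':i<\omega\}$. A finite subset of $I$ is consistent iff it contains no pair $\{b_i,b_i'\}$. Hence each consistent $k$-tuple from $I$ is consistent with all but at most $k$ elements of $I$. For each $k$ this is a first-order statement about $(M,I)$, so it also holds in the monster model of $\operatorname{Th}(M,I)$. Every localization for $\vp(x;y)\wedge I(y)$ is therefore cofinite in the interpretation of $I$, and so contains some pair $b_i,b_i'$. Thus the conclusion of Theorem \ref{main} fails for $n=2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BKS} M. Bays, I. Kaplan and P. Simon, \emph{Density of compressible types and some consequences}, J. Eur. Math. Soc. 27 (2025), 2751--2793; arXiv:2107.05197.

\bibitem{CCT} X. Chen, Y. Cheng and B. Tang, \emph{On the recursive teaching dimension of VC classes}, Advances in Neural Information Processing Systems 29 (2016).

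\bibitem{G} V. Guingona, \emph{Dependence and isolated extensions}, arXiv:0911.1361.

\bibitem{K} J. Kim, \emph{$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems}, arXiv:2609.36394.

\bibitem{M} M. E. Malliaris, \emph{Persistence and NIP in the characteristic sequence}, arXiv:0908.4111 (2009). Journal version: \emph{The characteristic sequence of a first-order formula}, J. Symbolic Logic 75 (2010).

\bibitem{M2} M. E. Malliaris, \emph{Edge distribution and density in the characteristic sequence}, arXiv:0909.2467.

\bibitem{Sa} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A 13 (1972), 145--147.

\bibitem{Sh} S. Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. 41 (1972), 247--261.

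\end{thebibliography}

\end{document}
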